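\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ord}{\mathrm{ord}}
\numberwithin{equation}{section}

\title[Root numbers and isomorphisms of fields]{Root numbers and the isomorphism problem\\ for local fields and number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

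\begin{document}

\begin{abstract}
Let $K$ and $L$ be $p$-adic fields. We show that an isomorphism between their absolute Galois groups comes from an isomorphism of fields if and only if it preserves the signs attached to symplectic representations. The isomorphism class of $K$ is already determined by the maximal metabelian quotient and its signs. We also prove that the group of characters of finite order, together with their root numbers, determines a non-archimedean local field or a number field. For number fields, the characters of order dividing $m$ suffice precisely when $m \geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field with absolute Galois group $G_K$. If $K$ is a number field, then $G_K$ determines $K$ by the theorem of Neukirch and Uchida \cite[Chapter XII]{NSW}. The analogous statement fails for $p$-adic fields \cite{JR}, and it fails for number fields once $G_K$ is replaced by its abelianization \cite{On}. In both situations one is led to the problem of finding arithmetic invariants, as coarse as possible, which supply the missing information.

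For $p$-adic fields, Mochizuki \cite{Mo} proved that an isomorphism $G_K \simeq G_L$ comes from an isomorphism of fields if it respects the ramification filtration, or equivalently all Artin conductors. Abrashkin \cite{Ab} obtained a version for pro-$p$ quotients that also applies in positive characteristic, and Hyeon \cite{Hy} showed that the filtered maximal metabelian quotient of $G_K$ determines $K$. Joshi \cite{Jo} has examined which arithmetic invariants survive an arbitrary isomorphism $G_K \simeq G_L$. For number fields, Cornelissen, de Smit, Li, Marcolli and Smit \cite{CdS} proved that the character group of $G_K^{\ab}$ determines $K$ if each character is labelled with its $L$-series. Smit \cite{Sm} showed that the isomorphisms preserving these labels correspond to isomorphisms of fields.

In this article we treat the problem for \emph{root numbers}. Each representation is then labelled with a single number of absolute value $1$, and no conductor or Euler factor is given.

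First let $K$ be a $p$-adic field. There are two classes of representations whose root numbers are signs that do not depend on an additive character. For orthogonal representations with trivial determinant, Deligne \cite{De2} identified the sign with the second Stiefel--Whitney class. These signs are therefore preserved by every isomorphism $G_K \simeq G_L$. We show that symplectic representations lie at the opposite extreme: an isomorphism $\varphi: G_K \to G_L$ comes from an isomorphism of fields as soon as
\[
 W(\rho \circ \varphi) = W(\rho) \in \{\pm 1\}
\]
for all but finitely many irreducible symplectic representations $\rho$ of $G_L$. If only an isomorphism of maximal metabelian quotients with this property is given, then still $K \simeq L$ (Theorem \ref{thm:symplectic}).

The proof starts from a formula of Fr\"ohlich and Queyrut, by which certain symplectic signs record the parity of a conductor. A counting argument recovers the conductor from these parities. This gives the ring of integers of a Lubin--Tate extension as a Galois module, and Hodge--Tate theory then gives the multiplication of $K$. The passage from unit filtrations to Hodge--Tate weights by way of the logarithm is Mochizuki's idea \cite{Mo}, and its use for metabelian quotients is due to Hyeon \cite{Hy}.

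On the abelianization, neither the symplectic signs nor the conductors determine $K$ (Remark \ref{rem:abelian-fails}). The complex root numbers of linear characters do, for non-archimedean local fields of any characteristic (Theorem \ref{thm:local-abelian}). This is a short consequence of their behaviour under unramified twists and of Fourier inversion.

Now let $K$ be a number field and let $X_K$ be its group of Hecke characters of finite order. We prove that every isomorphism of abstract groups $\alpha: X_K \to X_L$ with
\[
 W(\alpha \chi) = W(\chi) \quad \text{for all } \chi \in X_K
\]
is induced by a unique isomorphism of fields. The same holds for the $\ell$-torsion subgroups if $\ell$ is an odd prime, and for any $m \geq 3$ such an isomorphism between the $m$-torsion subgroups forces $K \simeq L$ (Theorem \ref{thm:global}). Since an $L$-series determines its root number, this strengthens the theorem on number fields quoted from \cite{CdS}. The difficulty is that the factorization of $W(\chi)$ into local terms is not part of the data. We find enough primes from Stickelberger's theorem, and obtain their splitting behaviour from the failure of $W$ to be multiplicative.

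As far as we know, these questions about root numbers have not been answered before; we do not know of a place where they are stated as conjectures. We do not treat global function fields, nor symplectic signs in positive characteristic.

Section \ref{sec:root} collects the required facts on local and global root numbers. Linear characters of local fields are considered in \S\ref{sec:abelian}, symplectic representations in \S\ref{sec:symplectic}, and number fields in \S\ref{sec:global}. The proofs in these three sections are independent of each other.

\subsection*{Notation and conventions}
Local fields are non-archimedean. Isomorphisms of profinite groups are continuous, and complex representations of Galois groups have open kernel. If $K$ is a local field or a number field, we put $X_K := \Hom_{\mathrm{cont}}(G_K, \C^{\times})$. By class field theory we regard its elements as characters of $K^{\times}$ or of the idele class group, respectively. We write $X_K[m]$ for the $m$-torsion subgroup and put $X_K[\infty] := X_K$. `Almost all' means all but finitely many.

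\section{Root numbers} \label{sec:root}

\subsection{Linear characters}
Let $K$ be a local field with ring of integers $\cO_K$, normalized valuation $v_K$, uniformizer $\pi_K$ and residue field of cardinality $q_K$. We put $U_K = U_K^0 := \cO_K^{\times}$ and $U_K^i := 1 + \pi_K^i \cO_K$ for $i \geq 1$. For $\chi \in X_K$ let $a(\chi)$ be the least $i \geq 0$ with $\chi(U_K^i) = 1$. Let $\psi$ be a non-trivial additive character of $K$, and let $n(\psi)$ be the largest $n$ such that $\psi$ is trivial on $\pi_K^{-n}\cO_K$. The root number of $\chi$ is
\begin{equation} \label{eqn:def-W}
 W(\chi, \psi) := q_K^{-a(\chi)/2} \sum_{u \in U_K / U_K^{a(\chi)}} \chi^{-1}(u/c)\, \psi(u/c),
\end{equation}
where $c$ is any element of valuation $a(\chi) + n(\psi)$. It has absolute value $1$. For unramified $\nu \in X_K$ the definition gives
\begin{equation} \label{eqn:twist}
 W(\nu, \psi) = \nu(\pi_K)^{n(\psi)}, \qquad
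 W(\chi\nu, \psi) = \nu(\pi_K)^{a(\chi) + n(\psi)}\, W(\chi, \psi).
\end{equation}

\subsection{Symplectic representations}
Let $K$ be a $p$-adic field. By the theorem of Langlands and Deligne (see \cite{De1} and \cite[\S 3]{Ta2}), root numbers extend to all virtual representations of $G_K$ in such a way that they are multiplicative in direct sums and
\begin{equation} \label{eqn:inductive}
 W(\ind_F^K \rho, \psi) = W(\rho, \psi \circ \Tr_{F/K})
\end{equation}
for every finite extension $F/K$ and every virtual representation $\rho$ of $G_F$ of dimension $0$. If $\rho$ is symplectic, then $W(\rho,\psi)$ is a sign independent of $\psi$, which we denote by $W(\rho)$. A representation induced from a symplectic one is symplectic. Every symplectic representation is a direct sum of irreducible symplectic representations and representations of the form $\rho \oplus \overline{\rho}$, and one has
\begin{equation} \label{eqn:hyperbolic}
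 W(\rho \oplus \overline{\rho}) = (\det \rho)(-1).
\end{equation}

Let $F/K$ be finite and let $E/F$ be the unramified quadratic extension, with non-trivial automorphism $\tau$. We put
\[
 T_F := E^{\times}/F^{\times} = U_E/U_F
\]
and write $Y_F \subseteq X_E$ for the character group of this compact group. Choose $\delta \in E^{\times}$ with $\tau\delta = -\delta$. As $x \mapsto x/\tau x$ embeds $T_F$ in $E^{\times}$, the class of $\delta$ is the only element of order $2$ in $T_F$. Let $\mu$ be the unramified quadratic character of $E^{\times}$. For $\theta \in Y_F$ we define
\[
 \rho_{\theta} := \ind_E^K(\theta\mu).
\]

\begin{lemma} \label{lem:sign}
The representation $\rho_{\theta}$ is symplectic, and
\[
 W(\rho_{\theta}) = (-1)^{a(\theta)}\, \theta(\delta)\, W(\rho_1).
\]
\end{lemma}

\begin{proof}
The restriction of $\theta\mu$ to $F^{\times}$ is the quadratic character attached to $E/F$. Hence the two-dimensional representation $\ind_E^F(\theta\mu)$ has trivial determinant, which proves the first claim. Put $\psi_E := \psi \circ \Tr_{E/K}$. By \eqref{eqn:inductive} and \eqref{eqn:twist} we have
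\[
 \frac{W(\rho_{\theta})}{W(\rho_1)} = \frac{W(\theta\mu, \psi_E)}{W(\mu, \psi_E)} = (-1)^{a(\theta)}\, W(\theta, \psi_E).
\]
Since $\theta$ is trivial on $F^{\times}$ and $\psi_E$ factors through $\Tr_{E/F}$, the theorem of Fr\"ohlich and Queyrut \cite[Theorem 3]{FQ} states that $W(\theta, \psi_E) = \theta(\delta)$.
\end{proof}

\subsection{Global root numbers}
Let $K$ be a number field. For $\chi \in X_K$ we denote the local components by $\chi_v$ and the finite part of the conductor by $\ff(\chi)$. For a prime $v \nmid \ff(\chi)$ we put $\chi(v) := \chi_v(\pi_{K_v})$, and we extend this multiplicatively to ideals prime to $\ff(\chi)$. The root number in the functional equation of $L(s,\chi)$ is
\begin{equation} \label{eqn:product}
 W(\chi) = W_{\infty}(\chi) \prod_{v \nmid \infty} W(\chi_v, \psi_v).
\end{equation}
Here the $\psi_v$ are the components of the standard additive character. The factor $W_{\infty}(\chi)$ is a fourth root of unity which depends only on the archimedean components of $\chi$, and it equals $1$ if these are trivial. We put
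\[
 b_{\chi}(\eta) := \frac{W(\chi\eta)}{W(\chi) W(\eta)} \qquad (\chi, \eta \in X_K).
\]
Fix an integer $m \geq 2$. We call $\eta \in X_K[m]$ \emph{admissible for $\chi$} if $\eta_v = 1$ for all archimedean $v$ and all $v$ dividing $m\ff(\chi)$. These characters form a subgroup of finite index in $X_K[m]$. They are tamely ramified, so their conductors are squarefree.

\begin{lemma} \label{lem:global-twist}
Let $\chi \in X_K$.
\begin{enumerate}
\item[(i)] If $\eta$ is admissible for $\chi$, then $b_{\chi}(\eta) = \chi(\ff(\eta))$.
\item[(ii)] Let $\eta_1$ and $\eta_2$ be admissible for $\chi$. Suppose that there is exactly one prime $v$ at which both ramify, and that $\eta_1\eta_2$ ramifies at $v$. Then
\[
 \chi(v) = b_{\chi}(\eta_1)\, b_{\chi}(\eta_2)\, b_{\chi}(\eta_1\eta_2)^{-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eqn:product}. A place $v$ with $\eta_v = 1$ contributes the factor $1$ to $b_{\chi}(\eta)$. At any other place $\chi_v$ is unramified, and the contribution is $\chi(v)^{a(\eta_v)}$ by \eqref{eqn:twist}. This proves (i). In the situation of (ii) we have $\ff(\eta_1)\ff(\eta_2) = \ff(\eta_1\eta_2) \cdot v$, so (ii) follows from (i).
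\end{proof}

\section{Linear characters of local fields} \label{sec:abelian}

\subsection{Unramified characters}
Let $K$ be a local field of any characteristic. We fix a non-trivial additive character $\psi_K$ and abbreviate $W(\chi,\psi_K)$ to $W(\chi)$.

\begin{lemma} \label{lem:unramified}
A character $\eta \in X_K$ is unramified if and only if
\[
 W(\chi\eta)\, W(\chi\eta^{-1}) = W(\chi)^2 \quad \text{for all } \chi \in X_K.
\]
\end{lemma}

\begin{proof}
If $\eta$ is unramified, the identity follows from \eqref{eqn:twist}. Conversely, for unramified $\chi$ the identity reads $\chi(\pi_K)^{2a(\eta)} W(\eta) W(\eta^{-1}) = 1$. As $\chi(\pi_K)$ can be any root of unity, this forces $a(\eta) = 0$.
\end{proof}

\subsection{The isomorphism theorem}

\begin{theorem} \label{thm:local-abelian}
Let $K$ and $L$ be local fields with non-trivial additive characters $\psi_K$ and $\psi_L$. Let $\alpha: X_K \to X_L$ be an isomorphism of groups such that $W(\alpha\chi, \psi_L) = W(\chi, \psi_K)$ for all $\chi \in X_K$. Then there is a unique isomorphism of fields $s: L \to K$ such that $\alpha\chi = \chi \circ s$ for all $\chi$. It satisfies $\psi_L = \psi_K \circ s$.
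\end{theorem}

\begin{proof}
By Lemma \ref{lem:unramified}, the map $\alpha$ identifies the two groups of unramified characters. Hence there is $t \in \widehat{\Z}^{\times}$ with $(\alpha\nu)(\pi_L) = \nu(\pi_K)^t$ for all unramified $\nu$. Now \eqref{eqn:twist} gives
\[
 t \cdot (a(\alpha\chi) + n(\psi_L)) = a(\chi) + n(\psi_K) \quad \text{in } \widehat{\Z}
\]
for all $\chi$. Subtracting the case $\chi = 1$, we get $t \cdot a(\alpha\chi) = a(\chi)$. Two positive integers which differ by a unit of $\widehat{\Z}$ are equal. So $t = 1$, the map $\alpha$ preserves conductors, and $n := n(\psi_K) = n(\psi_L)$.

Let $s: G_L^{\ab} \to G_K^{\ab}$ be the Pontryagin dual of $\alpha$. As $t = 1$, it commutes with the valuation maps to $\widehat{\Z}$. It thus restricts to a topological isomorphism $s: L^{\times} \to K^{\times}$ which preserves valuations. Since $U_K^i$ is the annihilator of the characters with $a(\chi) \leq i$, we have $s(U_L^i) = U_K^i$ for all $i$. In particular $q := q_K = [U_K^1 : U_K^2] = q_L$.

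For $j \in \Z$ consider
\[
 I_j(\chi) := \int_{v_K(x) = j} \chi^{-1}(x)\, \psi_K(x)\, d^{\times}x,
\]
where $U_K$ has volume $1$. If $a := a(\chi) > 0$, then $I_j(\chi)$ vanishes unless $j = -a-n$, in which case it equals $q^{1-a/2}(q-1)^{-1}W(\chi,\psi_K)$. If $\chi$ is unramified, then $\chi(\pi_K)^j I_j(\chi)$ equals $1$ for $j \geq -n$, equals $-(q-1)^{-1}$ for $j = -n-1$, and vanishes otherwise. The same formulae hold over $L$, so $I_j(\chi) = I_j(\alpha\chi)$ for all $j$ and $\chi$. Fourier inversion on each coset of $U_L$ now shows that $\psi_K \circ s = \psi_L$ on $L^{\times}$.

Put $s(0) := 0$. For all $x,y,z \in L$ we obtain
\[
 \psi_K\big(s(z)s(x+y)\big) = \psi_L(zx)\psi_L(zy) = \psi_K\big(s(z)(s(x) + s(y))\big).
\]
Since $s(z)$ runs through $K$, this implies $s(x+y) = s(x) + s(y)$. Uniqueness holds because $X_K$ separates the points of $K^{\times}$.
\end{proof}

\begin{remark} \label{rem:abelian-fails}
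Let $p \geq 5$ and let $K$ and $L$ be the two ramified quadratic extensions of $\Q_p$. For both fields the logarithm identifies $U^i$ with the $i$-th power of the maximal ideal, for every $i \geq 1$. Hence there is an isomorphism $G_K^{\ab} \simeq G_L^{\ab}$ that preserves conductors. By \eqref{eqn:hyperbolic} it also preserves all symplectic signs, although $K \not\simeq L$.
\end{remark}

\section{Symplectic signs} \label{sec:symplectic}

\subsection{Statement of the result}
In this section $K$ and $L$ are local fields of characteristic $0$. We write $\G_K$ for the maximal metabelian quotient of $G_K$.

\begin{definition}
An isomorphism $\varphi: G_K \to G_L$ or $\varphi: \G_K \to \G_L$ \emph{preserves signs} if $W(\rho \circ \varphi) = W(\rho)$ for almost all irreducible symplectic representations $\rho$ of its target.
\end{definition}

\begin{theorem} \label{thm:symplectic}
The following statements hold.
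\begin{enumerate}
\item[(i)] If there is an isomorphism $\G_K \to \G_L$ that preserves signs, then $K \simeq L$.
\item[(ii)] An isomorphism $\varphi: G_K \to G_L$ preserves signs if and only if there is an isomorphism of algebraic closures $s: \overline{K} \to \overline{L}$ with $s(K) = L$ and $\varphi(g) = sgs^{-1}$ for all $g \in G_K$.
\end{enumerate}
\end{theorem}

By Remark \ref{rem:abelian-fails}, one cannot replace `metabelian' by `abelian' in (i). The proof needs two lemmas, each of which concerns a single field.

\subsection{Conductors and their parities}
Let $F$ be a $p$-adic field and put $q := q_F$. For $\theta \in Y_F$ we define
\[
 N(\theta) := \# \{\eta \in Y_F \mid a(\theta\eta) \not\equiv a(\eta) \bmod 2\}.
\]

\begin{lemma} \label{lem:count}
We have $N(1) = 0$, and $N(\theta) = 2q^{a(\theta)-1}$ for $\theta \neq 1$.
\end{lemma}

\begin{proof}
Let $T_F^i$ be the image of $U_E^i$ in $T_F$. Then $T_F^0 = T_F$, and $T_F^i$ has index $(q+1)q^{i-1}$ for $i \geq 1$. So the number $y_j$ of $\eta \in Y_F$ with $a(\eta) = j$ is given by
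\[
 y_0 = 1, \qquad y_1 = q, \qquad y_j = q^j - q^{j-2} \quad (j \geq 2).
\]
Let $\theta \neq 1$ and put $i := a(\theta) \geq 1$. The numbers $a(\eta)$ and $a(\theta\eta)$ differ if and only if one of them is less than $i$, and then the other equals $i$. Hence
\[
 N(\theta) = 2(y_{i-1} + y_{i-3} + \cdots) = 2q^{i-1}. \qedhere
\]
\end{proof}

\subsection{Lubin--Tate extensions}
Let $K_{\infty}$ be the fixed field of a closed complement of the inertia subgroup $U_K$ in $G_K^{\ab}$. This is a Lubin--Tate extension of $K$, and we identify $\Gamma := \Gal(K_{\infty}/K)$ with $U_K$. Let $\widehat{K}_{\infty}$ be its completion. Let $\Omega$ be a finite extension of $\Q_p$ which admits $d := [K:\Q_p]$ embeddings $\sigma: K \to \Omega$ over $\Q_p$. These form an $\Omega$-basis of $\Hom_{\Q_p}(K,\Omega)$. A continuous character $\kappa: U_K \to \Omega^{\times}$ has a derivative $d\kappa \in \Hom_{\Q_p}(K,\Omega)$, defined by $\log \kappa(u) = d\kappa(\log u)$.

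The following is a form of a theorem of Tate (see \cite[Chapter III, Appendix]{Se}). We recall how it follows from Sen's theory.

\begin{lemma} \label{lem:Tate}
Write $d\kappa = \sum_{\sigma} n_{\sigma}\sigma$ with $n_{\sigma} \in \Omega$. Then
\[
 \dim_{\Omega} \big(\Omega(\kappa) \otimes_{\Q_p} \widehat{K}_{\infty}\big)^{\Gamma} = \#\{\sigma \mid n_{\sigma} = 0\}.
\]
\end{lemma}

\begin{proof}
Let $C$ be the completion of $\overline{K}$. For a $p$-adic representation $V$ of $\Gamma$, the Ax--Sen--Tate theorem gives
\[
 D(V) := (V \otimes_{\Q_p} \widehat{K}_{\infty})^{\Gamma} = (V \otimes_{\Q_p} C)^{G_K}.
\]
By \cite{Sen} there is an element $\Theta$ of $\mathrm{Lie}(\Gamma) \otimes_{\Q_p} C = K \otimes_{\Q_p} C$ which acts on each $V \otimes_{\Q_p} C$ as the Sen operator, and the kernel of this operator is $D(V) \otimes_K C$. The Hodge--Tate decomposition of the Lubin--Tate group \cite{Ta1} shows that, up to sign, $\Theta$ is the primitive idempotent corresponding to the inclusion $K \subseteq C$.

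Now take $V = \Omega(\kappa)$, so that $V \otimes_{\Q_p} C$ is a product of copies of $C$ indexed by the embeddings $\iota: \Omega \to C$. On the copy with index $\iota$, the element $\Theta$ acts as $\pm\iota(n_{\sigma})$, where $\sigma$ is the unique embedding for which $\iota\sigma$ is the inclusion. Each $\sigma$ occurs $[\Omega:\Q_p]/d$ times. Thus $D(V)$ has $\Q_p$-dimension $[\Omega:\Q_p] \cdot \#\{\sigma \mid n_{\sigma} = 0\}$.
\end{proof}

\subsection{The metabelian case}
Let $\varphi: \G_K \to \G_L$ be an isomorphism. It matches each abelian extension $F/K$ with an abelian extension $F'/L$. If $F/K$ is finite, then the corresponding open subgroup of $\G_K$ has abelianization $G_F^{\ab}$. So $\varphi$ induces isomorphisms $G_F^{\ab} \simeq G_{F'}^{\ab}$ which commute with conjugation and with transfer maps. By local class field theory, conjugation is the Galois action on multiplicative groups, and transfer is their inclusion.

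We have
\[
 G_F^{\ab} \simeq \widehat{\Z} \times (F^{\times})_{\mathrm{tors}} \times \Z_p^{[F:\Q_p]},
\]
and the prime-to-$p$ torsion of this group has order $q_F - 1$. Hence $F$ and $F'$ have the same residue characteristic $p$, the same degree over $\Q_p$, the same residue cardinality and the same absolute ramification index. In particular, $\varphi$ matches unramified extensions and therefore induces an isomorphism $U_K \to U_L$. We denote its derivative by
\[
 \lambda_K: K \longrightarrow L.
\]
This is a $\Q_p$-linear bijection.

\begin{prop} \label{prop:metabelian}
If $\varphi$ preserves signs, then $\lambda_K(1)^{-1}\lambda_K$ is an isomorphism of fields.
\end{prop}

\begin{proof}
Choose $K_{\infty}$ as above. The corresponding extension $L_{\infty}/L$ is of the same kind, and we use $\varphi$ to identify its Galois group with $\Gamma$. Let $E_0/K$ be the unramified quadratic extension, write $\cO_{E_0} = \cO_K[\zeta]$, and put $\delta := \zeta - \tau\zeta$. We make analogous choices over $L$.

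Let $F$ be a finite extension of $K$ in $K_{\infty}$. As $F/K$ is totally ramified, $E := E_0F$ is the unramified quadratic extension of $F$. It is abelian over $K$, and $T_F$ is the cokernel of the transfer $G_F^{\ab} \to G_E^{\ab}$. Thus $\varphi$ induces an isomorphism $T_F \simeq T_{F'}$. We write $\theta \mapsto \theta'$ for the resulting isomorphism $Y_F \simeq Y_{F'}$.

\emph{Step 1. For all large $i$, the subgroup $T_F^i$ maps onto $T_{F'}^i$.}
The representations $\rho_{\theta}$ factor through $\G_K$. The character $\mu$ cuts out an abelian extension of $K$ which is unramified over $E$, so it corresponds to the unramified quadratic character of $E'$. Hence $\rho_{\theta} = \rho_{\theta'} \circ \varphi$.

Since $-1$ is the only element of order $2$ in $G_K^{\ab}$, the signs \eqref{eqn:hyperbolic} are preserved by $\varphi$. By Frobenius reciprocity, a given irreducible representation occurs in $\rho_{\theta}$ for only finitely many $\theta$. It follows that $W(\rho_{\theta}) = W(\rho_{\theta'})$ for all $\theta$ outside a finite set $B \subseteq Y_F$. The isomorphism $T_F \simeq T_{F'}$ matches the unique elements of order $2$. So Lemma \ref{lem:sign} shows that the parity of $a(\theta) - a(\theta')$ is constant outside $B$. Therefore
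\[
 |N(\theta) - N(\theta')| \leq 2\,\#B \quad \text{for all } \theta \in Y_F.
\]
As $q_F = q_{F'}$, Lemma \ref{lem:count} now implies that $a(\theta) = a(\theta')$ whenever one of these numbers is sufficiently large. For large $i$ the conditions $a(\theta) \leq i$ and $a(\theta') \leq i$ are thus equivalent, and Step 1 follows by duality.

\emph{Step 2. There is a $\Gamma$-equivariant $\Q_p$-linear isomorphism $\widehat{K}_{\infty} \simeq \widehat{L}_{\infty}$.}
The homomorphism
\[
 l_F: T_F \longrightarrow F, \qquad x \mapsto \delta^{-1}\log(x/\tau x)
\]
has finite kernel and open image, so it identifies $\Q \otimes_{\Z} T_F$ with $F$. These identifications commute with inclusions of fields and with the action of $\Gamma = \Gal(E_0K_{\infty}/E_0)$. Together with their analogues over $L$, they turn the isomorphisms $T_F \simeq T_{F'}$ into a $\Gamma$-equivariant $\Q_p$-linear bijection $j: K_{\infty} \to L_{\infty}$.

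Let $e$ be the absolute ramification index of $F$ and $F'$, and let $r \geq 2$. Then $\log U_E^{re} = p^r\cO_E$. Since $\cO_E = \cO_F[\zeta]$, we have $(1-\tau)\cO_E = \delta\cO_F$ and hence
\[
 l_F(T_F^{re}) = p^r\cO_F.
\]
The same holds for $F'$. Taking $r$ large, we deduce from Step 1 that $j(\cO_F) = \cO_{F'}$. As this holds for every $F$, the map $j$ extends to an isomorphism of the completions.

\emph{Step 3. Conclusion.}
Choose $\Omega$ large enough for both $K$ and $L$, and fix an embedding $\sigma': L \to \Omega$ over $\Q_p$. Its restriction to $U_L$ is a character $\kappa$ of $\Gamma$. The derivative of $\kappa$ is $\sigma'$ when $\Gamma$ is identified with $U_L$, and it is $\sigma' \circ \lambda_K$ when $\Gamma$ is identified with $U_K$. By Step 2 and Lemma \ref{lem:Tate} for $L$ we have
\[
 \dim_{\Omega}\big(\Omega(\kappa) \otimes_{\Q_p} \widehat{K}_{\infty}\big)^{\Gamma}
 = \dim_{\Omega}\big(\Omega(\kappa) \otimes_{\Q_p} \widehat{L}_{\infty}\big)^{\Gamma} = d-1.
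\]
Lemma \ref{lem:Tate} for $K$ then shows that $\sigma' \circ \lambda_K = c\,\sigma$ for a single embedding $\sigma: K \to \Omega$ and some $c \in \Omega^{\times}$. Evaluation at $1$ gives $c = \sigma'(\lambda_K(1))$. So the composite of $\lambda_K(1)^{-1}\lambda_K$ with $\sigma'$ is $\sigma$, and $\lambda_K(1)^{-1}\lambda_K$ is multiplicative.
\end{proof}

\subsection{Proof of Theorem \ref{thm:symplectic}}
Part (i) is contained in Proposition \ref{prop:metabelian}. An isomorphism between local fields of characteristic $0$ is continuous, so the condition in (ii) implies that $\varphi$ preserves signs.

Conversely, suppose that $\varphi: G_K \to G_L$ preserves signs. Let $F/K$ be any finite extension in $\overline{K}$ and let $F'/L$ be the corresponding extension. If $\rho$ is an irreducible symplectic representation of $G_F$ of dimension $2k$, then \eqref{eqn:inductive} gives
\[
 W(\rho) = W(\ind_F^K\rho) \cdot W\big(\ind_F^K(1 \oplus 1)\big)^{-k}.
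\]
The second factor is preserved by $\varphi$, by \eqref{eqn:hyperbolic}. The first is preserved for almost all $\rho$, by Frobenius reciprocity as in Step 1. So the isomorphism $\G_F \to \G_{F'}$ induced by $\varphi$ preserves signs, and Proposition \ref{prop:metabelian} applies to $\lambda_F: F \to F'$.

By compatibility with transfer and conjugation, the maps $\lambda_F$ combine to a bijection $\lambda: \overline{K} \to \overline{L}$ with $\lambda(gx) = \varphi(g)\lambda(x)$ for all $g \in G_K$. Then $s := \lambda(1)^{-1}\lambda$ is an isomorphism of fields with $s(K) = L$. Since $\lambda(1) \in L$, we have $sg = \varphi(g)s$ for all $g \in G_K$. \qed

\section{Number fields} \label{sec:global}

\subsection{Statement of the result}
In this section $K$ and $L$ are number fields.

\begin{theorem} \label{thm:global}
Let $m \geq 3$ be an integer or $m = \infty$. Let $\alpha: X_K[m] \to X_L[m]$ be an isomorphism of groups such that $W(\alpha\chi) = W(\chi)$ for all $\chi \in X_K[m]$.
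\begin{enumerate}
\item[(i)] The fields $K$ and $L$ are isomorphic.
\item[(ii)] If $m$ is an odd prime or $m = \infty$, then there is a unique isomorphism $s: L \to K$ such that $\alpha\chi = \chi \circ s$ for all $\chi \in X_K[m]$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem fails for $m = 2$. Indeed, all quadratic characters have root number $1$, and $X_K[2]$ is an $\mathbb{F}_2$-vector space of countably infinite dimension for every $K$.
\end{remark}

\subsection{Characters with prescribed ramification}
Let $m$ be a prime or $m = 4$. The theorem of Grunwald and Wang \cite[Chapter X, Theorem 5]{AT} asserts that
\begin{equation} \label{eqn:GW}
 X_K[m] \longrightarrow \prod_{v \in R} \Hom_{\mathrm{cont}}(K_v^{\times}, \mu_m)
\end{equation}
is surjective for every finite set $R$ of places. (The special case does not occur, since $8 \nmid m$.) For a prime $v$ of $K$ we consider the finite group $I_v := \Hom_{\mathrm{cont}}(U_{K_v}, \mu_m)$.

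\begin{lemma} \label{lem:finite-index}
Let $X' \subseteq X_K[m]$ be a subgroup of finite index.
\begin{enumerate}
\item[(i)] Almost all primes $v$ have the following property. For each $\xi \in I_v$ and each finite set $R$ of primes different from $v$, there is $\eta \in X'$ which restricts to $\xi$ on $U_{K_v}$ and is unramified at all primes in $R$.
\item[(ii)] Let $\Sigma$ be an infinite set of primes whose norms are congruent to $1$ modulo $m$. Then there is $\eta \in X'$ such that $\ff(\eta)$ is a non-empty product of primes in $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn:GW}, the direct sum $\bigoplus_v I_v^{\vee}$ embeds in the Pontryagin dual of $X_K[m]$. Only finitely many of its elements annihilate $X'$. Let $v$ lie outside their supports. Then every character that kills the image of $X'$ in $I_v \times \prod_{u \in R} I_u$ is trivial on $I_v$. So this image contains $I_v$, which proves (i).

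Let $\ell$ be the prime dividing $m$. The ray class group modulo a product of $k$ distinct primes in $\Sigma$ has $\ell$-rank at least $k - \dim_{\mathbb{F}_{\ell}}(\cO_K^{\times} \otimes \mathbb{F}_{\ell})$. Hence the characters in $X_K[m]$ which are unramified at all primes outside $\Sigma$ form an infinite group. Its intersection with $X'$ is still infinite, whereas only finitely many characters have $\ff(\eta) = 1$. This proves (ii).
\end{proof}

\subsection{A correspondence between primes} \label{subsec:primes}
In this subsection and the next, $m$ is an odd prime or $m = 4$, and $\alpha$ is as in Theorem \ref{thm:global}. Let $S_K$ be the set of primes of $K$ that lie above a rational prime $p \equiv 1 \bmod m$.

For each such $p$ we fix a valuation $\ord_p$ on the algebraic closure of $\Q$ in $\C$ with $\ord_p(p) = 1$. It determines a Teichm\"uller character $\omega: \mathbb{F}_p^{\times} \to \C^{\times}$. Let $v \mid p$ have residue field $k_v$ of degree $f_v$ over $\mathbb{F}_p$. For $\chi \in X_K[m]$ we define $t_v(\chi) \in \Z/m\Z$ by requiring that $\chi_v$ induce the character
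\[
 (\omega \circ N_{k_v/\mathbb{F}_p})^{t_v(\chi)(p-1)/m}
\]
of $k_v^{\times}$. Thus $t_v$ is a homomorphism, and $\chi$ ramifies at $v$ if and only if $t_v(\chi) \neq 0$. By \eqref{eqn:GW}, the values of finitely many $t_v$ can be prescribed independently. We use the same valuations $\ord_p$ for $L$.

\begin{prop} \label{prop:primes}
There is a bijection $S_K \to S_L$, $v \mapsto v'$, which preserves residue characteristics and satisfies $t_{v'} \circ \alpha = t_v$.
\end{prop}

\begin{proof}
Define a function $\beta$ on $\Z/m\Z$ by $\beta(0) := 0$ and $\beta(t) := t/m - 1/2$ for $0 < t < m$. Let $p \equiv 1 \bmod m$. We claim that
\begin{equation} \label{eqn:Stickelberger}
 \ord_p W(\chi) = \sum_{v \mid p} f_v\, \beta(t_v(\chi)) \quad \text{for all } \chi \in X_K[m].
\end{equation}
The sum in \eqref{eqn:def-W} is an algebraic integer whose product with its complex conjugate is a power of the residue characteristic. So the places $v \nmid p$ contribute nothing to $\ord_p W(\chi)$, and neither do those at which $\chi$ is unramified. At a ramified prime $v \mid p$, the local root number is a root of unity times $p^{-f_v/2}$ times the Gauss sum of $\chi_v^{-1}$ over $k_v$. By Stickelberger's theorem \cite[Proposition 6.13]{Wa}, the Gauss sum of $\omega^{-j}$ over $\mathbb{F}_p$ has valuation $j/(p-1)$ for $0 < j < p-1$. By the Davenport--Hasse relation, passing to $k_v$ raises it to the power $f_v$, up to sign. This proves \eqref{eqn:Stickelberger}.

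Let $C_v$ be the cyclic group of order $m$ generated by the character $\exp(2\pi i t_v/m)$ of $X_K[m]$. These groups are distinct for distinct $v$. As $\beta$ is odd and non-zero, the Fourier expansion of $\beta \circ t_v$ is non-empty and involves only elements of $C_v$ of order greater than $2$. By our choice of $m$, each of these generates $C_v$. Consequently the function $\ord_p W$ determines the groups $C_v$ for $v \mid p$, as well as the individual summands in \eqref{eqn:Stickelberger}.

We apply this to both fields. We obtain a bijection $v \mapsto v'$ between the primes above $p$, and units $c_v$ modulo $m$, such that $t_{v'} \circ \alpha = c_vt_v$ and $f_{v'}\beta(c_vt) = f_v\beta(t)$ for all $t$. Since $\beta$ attains its minimum only at $t = 1$, we have $c_v = 1$.
\end{proof}

\begin{prop} \label{prop:splitting}
Let $\chi \in X_K[m]$. For almost all $v \in S_K$ we have $\chi(v) = 1$ if and only if $(\alpha\chi)(v') = 1$.
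\end{prop}

\begin{proof}
Let $X'$ be the group of all $\eta \in X_K[m]$ such that $\eta$ is admissible for $\chi$ and $\alpha\eta$ is admissible for $\alpha\chi$. It has finite index. As $\alpha$ preserves root numbers, Lemma \ref{lem:global-twist}(i) gives
\begin{equation} \label{eqn:b}
 b_{\chi}(\eta) = b_{\alpha\chi}(\alpha\eta) = (\alpha\chi)(\ff(\alpha\eta)) \quad \text{for all } \eta \in X'.
\end{equation}
By symmetry it suffices to exclude an infinite set $\Sigma \subseteq S_K$ of primes with $\chi(v) \neq 1$ and $(\alpha\chi)(v') = 1$. We may assume that every $v \in \Sigma$ has the property in Lemma \ref{lem:finite-index}(i) with respect to $X'$.

By Lemma \ref{lem:finite-index}(ii), applied to $\alpha(X')$, there is $\eta_1 \in X'$ such that $\ff(\alpha\eta_1)$ is a non-empty product of primes $v'$ with $v \in \Sigma$. Multiplication by $\alpha\eta_1$ changes conductors only at these primes, and $\alpha\chi$ takes the value $1$ there. So \eqref{eqn:b} implies
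\begin{equation} \label{eqn:periodic}
 b_{\chi}(\eta_1\eta) = b_{\chi}(\eta) \quad \text{for all } \eta \in X'.
\end{equation}
In particular $b_{\chi}(\eta_1) = 1$.

Choose $v \in \Sigma$ with $v' \mid \ff(\alpha\eta_1)$. Then $t_v(\eta_1) \neq 0$ by Proposition \ref{prop:primes}. Since $m \geq 3$, Lemma \ref{lem:finite-index}(i) provides $\eta_2 \in X'$ with $t_v(\eta_2) \notin \{0, -t_v(\eta_1)\}$ which is unramified at all other primes dividing $\ff(\eta_1)$. Now Lemma \ref{lem:global-twist}(ii) and \eqref{eqn:periodic} give $\chi(v) = 1$, a contradiction.
\end{proof}

\subsection{Construction of the isomorphism}
Let $\ell$ be the prime dividing $m$. Let $M$ be a finite Galois extension of $\Q$ which contains $K$, a copy of $L$ and the $m$-th roots of unity. For $\chi \in X_K$ we write $\chi_M := \chi \circ N_{M/K}$. For an embedding $\iota: L \to M$ and $\eta \in X_L$, we similarly write $\eta_{M,\iota} \in X_M$ for the base change of $\eta$ along $\iota$.

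\begin{prop} \label{prop:embedding}
There are an embedding $\iota: L \to M$ and $c \in \mathbb{F}_{\ell}^{\times}$ such that the homomorphism
\[
 h_{\iota,c}: X_K[\ell] \longrightarrow X_M[\ell], \qquad \chi \mapsto (\alpha\chi)_{M,\iota} \cdot \chi_M^{-c}
\]
has finite image. For any such pair we have $\iota(L) = K$.
\end{prop}

\begin{proof}
Let $r$ be the number of pairs $(\iota,c)$. Suppose that all $h_{\iota,c}$ have infinite image. Then there is a finite subgroup $Y$ of $X_K[\ell]$ such that every $h_{\iota,c}(Y)$ has more than $r$ elements. Let $P_{\iota,c}$ be the set of primes of $M$ at which all characters in $h_{\iota,c}(Y)$ are unramified and take the value $1$. By Chebotarev's theorem, each $P_{\iota,c}$ has density less than $1/r$.

Let $\mathfrak{P}$ be a prime of $M$ above a rational prime that splits completely in $M$. The prime $v$ of $K$ below $\mathfrak{P}$ lies in $S_K$. For almost all such $\mathfrak{P}$, Proposition \ref{prop:splitting} shows that the two homomorphisms $Y \to \mu_{\ell}$ given by $\chi \mapsto \chi(v)$ and $\chi \mapsto (\alpha\chi)(v')$ have the same kernel. So the second is the $c$-th power of the first for some $c \in \mathbb{F}_{\ell}^{\times}$. As $v$ and $v'$ have the same residue characteristic, we have $v' = \iota^{-1}(\mathfrak{P})$ for some $\iota$. All residue degrees are $1$, so $\mathfrak{P} \in P_{\iota,c}$. The $r$ sets $P_{\iota,c}$ thus cover a set of density $1$, which is impossible.

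Now suppose that $h_{\iota,c}$ has finite image, and let $X'$ be its kernel. Let $p$ be a sufficiently large prime that splits completely in $M$, and let $v \mid p$ be a prime of $K$. By Lemma \ref{lem:finite-index}(i), with $\ell$ in place of $m$, there is $\eta \in X'$ which ramifies at $v$ and at no other prime above $p$. By Proposition \ref{prop:primes}, the character $\alpha\eta$ ramifies at $v'$ and at no other prime above $p$. Since $(\alpha\eta)_{M,\iota} = \eta_M^c$, the set of primes of $M$ above $v$ equals the set of primes above $\iota(v')$. The group $\Gal(M/\Q)$ acts simply transitively on the primes above $p$. So the stabilizer of this set is both $\Gal(M/K)$ and $\Gal(M/\iota(L))$, and $\iota(L) = K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
Every $m \geq 3$ is divisible by $4$ or by an odd prime. Restricting $\alpha$ to the corresponding torsion subgroup (to $X_K[3]$ if $m = \infty$), we obtain (i) from Proposition \ref{prop:embedding}.

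For uniqueness in (ii), let $\ell$ be an odd prime and consider an automorphism of $K$ that acts trivially on $X_K[\ell]$. By \eqref{eqn:GW} it fixes every prime above a rational prime $p \equiv 1 \bmod \ell$. Taking $p$ completely split in $K$, we see that it is the identity.

Suppose that $m = \ell$ is an odd prime. We identify $L$ with $K$ by means of the embedding $\iota$ in Proposition \ref{prop:embedding}, and have to show that $\alpha$ is the identity. As base change to $M$ has finite kernel, the characters $\alpha\chi \cdot \chi^{-c}$ lie in a finite group. Hence $t_v \circ \alpha = c\,t_v = c\,t_{v'} \circ \alpha$ for almost all $v \in S_K$. By the independence of the $t_v$, this means that $c = 1$ and that $v' = v$ for almost all $v$.

Let $K_1 := K(\mu_{\ell})$. Almost all primes of degree one of $K_1$ lie above $S_K$. So Proposition \ref{prop:splitting} and Chebotarev's theorem show that $\chi$ and $\alpha\chi$ have the same kernel on $G_{K_1}$. Restriction to $G_{K_1}$ is injective on $X_K[\ell]$, because $[K_1:K]$ is prime to $\ell$. Thus $\alpha\chi$ is a power of $\chi$ for every $\chi$, and the $\mathbb{F}_{\ell}$-linear map $\alpha$ is a scalar. As $t_v \circ \alpha = t_v$ for some $v$, this scalar is $1$.

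Finally, let $m = \infty$. By the case just treated we may assume that $L = K$ and that $\alpha$ is the identity on $X_K[3]$. Fix $\chi \in X_K$ and put $\theta := \alpha\chi \cdot \chi^{-1}$. We claim that if $\ell$ is an odd prime and $\alpha$ is the identity on $X_K[\ell]$, then $\theta$ factors through $\Gal(K(\mu_{\ell})/K)$.

Indeed, $b_{\chi}$ and $b_{\alpha\chi}$ then agree on $X_K[\ell]$. Let $v \nmid \ff(\chi)\ff(\alpha\chi)$ be a prime above some $p \equiv 1 \bmod \ell$. By \eqref{eqn:GW} there is $\eta_1 \in X_K[\ell]$ which is admissible for both $\chi$ and $\alpha\chi$ and ramifies at $v$. Likewise there is $\eta_2 \in X_K[\ell]$, admissible for both, which has the same component at $v$ as $\eta_1$ and is unramified at the other primes dividing $\ff(\eta_1)$. As $\ell$ is odd, $\eta_1\eta_2$ ramifies at $v$. Lemma \ref{lem:global-twist}(ii) gives $\chi(v) = (\alpha\chi)(v)$, and the claim follows from Chebotarev's theorem.

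The claim for $\ell = 3$ shows that $\theta^2 = 1$ for every $\chi$. Hence $\alpha$ fixes all characters of odd order, and the claim applies to every odd prime $\ell$. Choose $\ell$ unramified in $K$ and prime to $\ff(\theta)$. Then $K(\mu_{\ell})/K$ is totally ramified at the primes above $\ell$, whereas $\theta$ is unramified there. Therefore $\theta = 1$. \qed

\end{document}
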